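\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint inequalities on noncommutative tori]{Endpoint Sobolev and Bourgain--Brezis Inequalities on Noncommutative Tori}
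\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative tori, Sobolev inequalities, pseudodifferential operators, canceling operators}
\subjclass[2020]{46L52, 46E35, 58B34, 58J40}

\begin{abstract}
We prove the Gagliardo--Nirenberg embedding $W^1_1\subset L_{n/(n-1)}$ on every noncommutative $n$-torus, $n\geq 2$, with a constant that depends only on $n$. This is the case of the Sobolev embedding theorem left open by Xiong, Xu and Yin. The embedding holds with Lorentz and Besov targets of second index $1$. It is part of an $L_1$ regularity theory for systems of pseudodifferential operators whose noncommutative principal symbol satisfies a cancellation condition. In particular, we obtain noncommutative versions, with variable coefficients, of inequalities of Bourgain--Brezis, Van Schaftingen and Stolyarov.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Sobolev inequalities and elliptic regularity on noncommutative tori at the endpoint $p=1$. Sobolev spaces on these algebras go back to Spera~\cite{Sp}, and their $L_p$-theory was built by Xiong--Xu--Yin~\cite{XXY} (see also~\cite{CXY, GJP, STTZ, XX}). The embedding $W^1_p\subset L_{np/(n-p)}$ is proved in~\cite[Chapter~6]{XXY} for $1<p<n$. The case $p=1$, which is the Gagliardo--Nirenberg inequality, is left open there, and we know of no later solution. We derive it from a general theorem about Connes' pseudodifferential operators (\psidos)~\cite{Co}, using the form of the calculus given by Ha--Lee--Ponge~\cite{HLP1, HLP2}.

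A noncommutative $n$-torus, $n\geq 2$, is specified by a real anti-symmetric matrix $\theta$. Its $C^*$-algebra $A_\theta$ has unitary generators subject to
\[
 U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l, \qquad 1\leq j,l\leq n.
\]
It carries a trace $\tau$, which defines the norms $\|u\|_p=\tau(|u|^p)^{1/p}$, and derivations $\delta_1,\ldots,\delta_n$, which define the smooth subalgebra $\cA_\theta$. For $\theta=0$ these are the usual $L_p$-norms and partial derivatives on $\T^n$.

The classical proofs of the endpoint inequality do not carry over. Gagliardo~\cite{Ga} and Nirenberg~\cite{Ni} multiply $n$ pointwise bounds for $|u|$. Another proof upgrades a weak-type estimate by truncating $u$, but truncation is not Lipschitz in trace norm~\cite{Da}. If $\theta$ is rational we may regard $u$ as a matrix-valued function, but the resulting constant depends on the denominators. Lafleche~\cite{La} proved Sobolev inequalities on quantum phase space, where the $L_p$-spaces are Schatten classes and so $L_1\subset L_p$; this inclusion fails on tori. What is readily available is Bernstein's inequality, which bounds each Littlewood--Paley block of $u$. The difficulty is to sum over the blocks.

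Our first result is that the norms of the blocks are summable. Write $p'$ for the conjugate exponent of $p$. For $1<p\leq\infty$ we prove (Theorem~\ref{thm:Sobolev}) that
\begin{equation}\label{eq:intro.Sobolev}
 \|u-\tau(u)\|_{L_{n/(n-1),1}}+\|u-\tau(u)\|_{B^{1-n/p'}_{p,1}}\leq C\sum_{j=1}^n\|\delta_ju\|_1,
\end{equation}
where $C$ depends only on $n$ and $p$. The Lorentz space $L_{n/(n-1),1}$ is contained in $L_{n/(n-1)}$, so this answers the question of~\cite{XXY}. For $\theta=0$ the two refinements in~\eqref{eq:intro.Sobolev} are due to Alvino~\cite{Al} and Kolyada~\cite{Kol}.

In the commutative setting, Bourgain--Brezis~\cite{BB04, BB07} found that such estimates are not particular to gradients. For instance, they hold for divergence-free vector fields. Van Schaftingen~\cite{VS04, VS13} gave a proof by slicing along hyperplanes, and identified the constant coefficient operators for which they hold, called canceling and cocanceling. Hounie--Picon~\cite{HoP} treated variable coefficients in the Lebesgue scale. The second index $1$ was reached by Hernandez--Spector~\cite{HS} for divergence-free fields, by decomposing them into curves, and by Stolyarov~\cite{St} for general translation and dilation invariant constraints, by a multiscale analysis of the heat extension. Both arguments localize in space.

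We extend these estimates to matrices of \psidos\ with $\cA_\theta$-valued symbols. Let $L$ be such a matrix of order~$1$, with principal symbol $\ell(\xi)$. If $\int_{|\xi|=1}\ell(\xi)^*\ell(\xi)d\xi$ is invertible, then (Theorem~\ref{thm:cocanceling})
\begin{equation}\label{eq:intro.BB}
 \|F\|_{B^{-n/p'}_{p,1}}\leq C\big(\|F\|_1+\|LF\|_1\big), \qquad 1<p\leq\infty.
\end{equation}
Taking for $L$ the curl gives~\eqref{eq:intro.Sobolev}, and taking the divergence gives a noncommutative Bourgain--Brezis inequality. If $P$ is an overdetermined elliptic system of order $m$ satisfying the corresponding cancellation condition, we deduce (Theorem~\ref{thm:elliptic}) that
\[
 Pu\in L_1\ \Longrightarrow\ u\in B^{m-n/p'}_{p,1}.
\]
For constant coefficients the estimate is uniform in $\theta$, and without cancellation it fails for a dense $G_\delta$ set of parameters $\theta$ (Proposition~\ref{prop:necessity}). Variable coefficients cannot be handled by freezing them, since $\|Pu\|_1$ does not control the derivatives of top order~\cite{Or}.

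In~\cite{HLP2} elliptic regularity in $L_2$ is obtained from two ingredients: a parametrix produced by the symbolic calculus, and a Schur test based on the Fourier series of the symbol. We use both. The Schur test gives the mapping properties of \psidos\ on Besov spaces. The symbolic calculus reduces~\eqref{eq:intro.BB} to operators whose principal symbol vanishes in a single rational direction $v$. The new step is a substitute for slicing (Lemma~\ref{lem:decomposition}). Although there are no hyperplanes, a test element of bounded frequency is dominated, in the operator order, by a function of the single unitary $U^v$. Cut-offs can thus be built in the commutative algebra generated by $U^v$, and multiplying by them moves frequencies only in the direction $v$.

Two ideas in this step come from the commutative theory. Splitting a test function into a bounded part and an error that is small in all directions but one is the strategy of~\cite{BB03, BB07}. Analytic cut-offs built from conjugate functions are a standard device for Hardy spaces (see~\cite{Ki}). The proof uses none of the commutative endpoint theorems, and for $\theta=0$ it gives a short proof of their periodic versions.

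The sections are arranged as follows. Section~\ref{sec:tori} fixes notation and lists what we need from~\cite{HLP1, HLP2}. Section~\ref{sec:Besov} deals with Besov spaces. The slicing inequality is proved in Section~\ref{sec:slicing}, and~\eqref{eq:intro.BB} in Section~\ref{sec:cocanceling}. Sections~\ref{sec:Sobolev} and~\ref{sec:elliptic} contain the applications to Sobolev inequalities and to elliptic systems.

\section{Noncommutative Tori}\label{sec:tori}
This section collects background material. Details can be found in~\cite{HLP1, HLP2, XXY}.

\subsection{Fourier series and $L_p$-spaces}
For $k\in\Z^n$ set $U^k=U_1^{k_1}\cdots U_n^{k_n}$. The product $U^kU^l$ is a unimodular multiple of $U^{k+l}$. The faithful tracial state $\tau$, the action $\alpha$ of $\R^n$ and the derivations $\delta_j$ are determined by
\[
 \tau(U^k)=0\ \ (k\neq0), \qquad \alpha_s(U^k)=e^{is\cdot k}U^k, \qquad \delta_j(U^k)=k_jU^k.
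\]
The algebra $\cA_\theta$ consists of the series $u=\sum u_kU^k$ with rapidly decreasing coefficients, and its dual $\cA_\theta'$ of those with coefficients of polynomial growth. We write $\supp u=\{k;\ u_k\neq0\}$. For $u,v\in\cA_\theta$ we have $\tau(uv^*)=\sum u_k\overline{v_k}$. With $\brak{k}=(1+|k|^2)^{1/2}$, the Sobolev space $\cH_\theta^{(s)}$ has the norm $\|u\|_{(s)}=(\sum\brak{k}^{2s}|u_k|^2)^{1/2}$, and $\cA_\theta'$ is the union of these spaces.

The matrix algebra $M_N(\cA_\theta)$ is the set of smooth elements of $M_N(A_\theta)$. Hence it contains the inverse of each of its elements that is invertible in $M_N(A_\theta)$. Likewise, the pointwise inverse of a smooth map with invertible values is smooth.

We denote by $L_p$, $1\leq p\leq\infty$, the noncommutative $L_p$-spaces of $\tau$, and by $\mu_t(u)$ the generalized singular values~\cite{FK}. The automorphisms $\alpha_s$ are isometries of $L_p$. For $1<q<\infty$ the Lorentz space $L_{q,1}\subset L_q$ is the Banach space with norm
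\[
 \|u\|_{q,1}=\int_0^1t^{\frac1q-1}\mu_t(u)dt=q\int_0^\infty\tau\big[1_{(\lambda,\infty)}(|u|)\big]^{\frac1q}d\lambda.
\]
The norm of a column of elements is the sum of the norms of its entries. We use that $t\mapsto t^\gamma$ is operator monotone and operator concave for $0<\gamma\leq1$. We also use the Araki--Lieb--Thirring inequality in the form proved by Kosaki~\cite{Kos}:
\begin{equation}\label{eq:ALT}
 \|ab\|_r^r\leq\tau(a^rb^r)\qquad\text{for $a,b\geq0$ in $A_\theta$ and $2\leq r<\infty$}.
\end{equation}

\subsection{Pseudodifferential operators}
The symbol class $\stS^m$, $m\in\R$, consists of the smooth maps $\rho:\R^n\to\cA_\theta$ such that $\|\delta^\alpha\partial_\xi^\beta\rho(\xi)\|\leq C_{\alpha\beta}\brak{\xi}^{m-|\beta|}$ for all $\alpha,\beta$. The associated \psido\ is given by
\begin{equation}\label{eq:Prho}
 P_\rho u=\sum_{k\in\Z^n}u_k\rho(k)U^k, \qquad u\in\cA_\theta.
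\end{equation}
For $q\in\C$, the class $\Psi^q(\cA_\theta)$ corresponds to symbols with an expansion $\rho\sim\sum_{j\geq0}\rho_{q-j}$, where $\rho_{q-j}$ is smooth on $\R^n\setminus0$ and positively homogeneous of degree $q-j$. These symbols lie in $\stS^{\Re q}$, and $\rho_q$ is the principal symbol. An example is $\Lambda^q=(1+\delta_1^2+\cdots+\delta_n^2)^{q/2}$, with principal symbol $|\xi|^q$.

\begin{proposition}[{\cite[Sections 3, 5, 7, 8, 10]{HLP2}}]\label{prop:calculus}
We have the following properties.
\begin{enumerate}
 \item If $\rho\in\stS^m$, then $P_\rho$ extends continuously to $\cA_\theta'$, and is bounded from $\cH_\theta^{(s+m)}$ to $\cH_\theta^{(s)}$ for all $s$.
 \item If $\rho_i\in\stS^{m_i}$, then $P_{\rho_1}P_{\rho_2}=P_{\rho_1\sharp\rho_2}$, where $(\rho_1,\rho_2)\mapsto\rho_1\sharp\rho_2-\rho_1\rho_2$ is a continuous bilinear map into $\stS^{m_1+m_2-1}$.
 \item We have $\Psi^{q_1}(\cA_\theta)\Psi^{q_2}(\cA_\theta)\subset\Psi^{q_1+q_2}(\cA_\theta)$, and principal symbols multiply. Every smooth homogeneous map of degree $q$ is a principal symbol. The operators in $\Psi^q(\cA_\theta)$ with zero principal symbol form $\Psi^{q-1}(\cA_\theta)$.
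\end{enumerate}
\end{proposition}

These properties apply entrywise to matrices of \psidos. We say that an operator has \emph{constant coefficients} if its symbol takes values in $\C$, or in complex matrices. We then write $\rho(\delta)$ for $P_\rho$. If $\rho$ is homogeneous and defined only for $\xi\neq0$, then $\rho(\delta)$ is the \psido\ that multiplies $U^k$ by $\rho(k)$ for $k\neq0$ and annihilates~$1$. Symbols of constant coefficient operators compose by pointwise multiplication, whatever the value of $\theta$.

\section{Besov Spaces and Mapping Properties}\label{sec:Besov}
Here we prove an operator form of Bernstein's inequality and show that \psidos\ act on Besov spaces. None of the constants in this section depend on $\theta$.

\subsection{Domination by partial averages}\label{subsec:averages}
Let $v^1,\ldots,v^n$ be a basis of the lattice $\Z^n$, and let $\kappa=(\kappa_1,\ldots,\kappa_n)$ be the corresponding linear coordinates on $\R^n$. For $t\in\R^n$ let $\beta_t$ be the automorphism such that $\beta_t(U^k)=e^{it\cdot\kappa(k)}U^k$. It is one of the $\alpha_s$, and it is $2\pi$-periodic in each $t_l$. Given $I\subset\{1,\ldots,n\}$, we denote by $E_I$ the average of $\beta_t$ over the subtorus $\T^I$ on which $t_l=0$ for $l\notin I$. This is a positive map that preserves $\tau$. It fixes $U^k$ if $\kappa_l(k)=0$ for all $l\in I$, and annihilates $U^k$ otherwise.

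\begin{lemma}\label{lem:domination}
Let $2\leq r<\infty$, $R\in\N$ and $d=|I|$. Suppose that $\phi\in\cA_\theta$ and that $|\kappa_l(k)|\leq R$ for all $k\in\supp\phi$ and $l\in I$. Then
\[
 \phi^*\phi\leq9^d\big[(3R)^dE_I(|\phi|^r)\big]^{\frac2r}.
\]
The same inequality holds with $\phi$ replaced by $\phi^*$.
\end{lemma}
\begin{proof}
Let $K$ be the product of $d$ de la Vall\'ee Poussin kernels whose Fourier coefficients equal $1$ on $[-R,R]$. For the normalized measure on $\T^I$ we have $1\leq\|K\|_1\leq3^d$ and $\|K\|_\infty\leq(3R)^d$. Moreover, $\phi=\int K(t)\beta_t(\phi)dt$. Consider the probability measure $d\nu=\|K\|_1^{-1}|K(t)|dt$. The Cauchy--Schwarz inequality and the operator concavity of $t^{2/r}$ give
\[
 \phi^*\phi\leq\|K\|_1^2\int\beta_t(|\phi|^2)d\nu(t)\leq9^d\Big[\int\beta_t(|\phi|^r)d\nu(t)\Big]^{\frac2r}.
\]
The last integral is at most $(3R)^dE_I(|\phi|^r)$, and $t^{2/r}$ is operator monotone. For the last assertion, note that $\supp\phi^*=-\supp\phi$.
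\end{proof}

\begin{corollary}\label{cor:Bernstein}
Let $1\leq p\leq q\leq\infty$ and $R\geq1$. If $\supp\phi\subset\{|k|\leq R\}$, then
\[
 \|\phi\|_q\leq CR^{n(\frac1p-\frac1q)}\|\phi\|_p.
\]
\end{corollary}
\begin{proof}
By H\"older's inequality we may assume that $p<q=\infty$. If $p\geq2$, apply the lemma with the standard basis and $I=\{1,\ldots,n\}$, so that $E_I=\tau$. If $p<2$, combine the case $p=2$ with $\|\phi\|_2^2\leq\|\phi\|_\infty^{2-p}\|\phi\|_p^p$.
\end{proof}

\subsection{Besov spaces}
If $\rho(\xi)=\int e^{is\cdot\xi}g(s)ds$ with $g\in L_1(\R^n)$, then $\rho(\delta)=\int g(s)\alpha_sds$. Thus $\rho(\delta)$ has norm at most $\|g\|_1$ on every $L_p$. By rescaling we obtain the following bound. If $\rho$ is a scalar function supported in $\{|\xi|\leq4R\}$ with $|\partial^\beta\rho|\leq AR^{-|\beta|}$ for $|\beta|\leq n+1$, then
\begin{equation}\label{eq:multiplier}
 \|\rho(\delta)u\|_p\leq CA\|u\|_p, \qquad 1\leq p\leq\infty.
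\end{equation}

Fix a smooth function $\chi:\R^n\to[0,1]$ that equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Set
\[
 S_j=\chi(2^{-j}\delta), \qquad D_0=S_0, \qquad D_j=S_j-S_{j-1}\quad(j\geq1).
\]
These operators are uniformly bounded on $L_p$. We have $|k|\leq2^{j+1}$ and $\brak{k}\simeq2^j$ on $\supp D_ju$.

\begin{definition}[\cite{XXY}]
For $s\in\R$ and $1\leq p\leq\infty$, the Besov space $B^s_{p,1}$ consists of all $u\in\cA_\theta'$ such that
\[
 \|u\|_{B^s_{p,1}}:=\sum_{j\geq0}2^{js}\|D_ju\|_p<\infty.
\]
\end{definition}

\begin{lemma}[see also~\cite{XXY}]\label{lem:embeddings}
The following inclusions are continuous.
\begin{enumerate}
 \item $B^s_{p,1}\subset B^{s-n(1/p-1/q)}_{q,1}$ for $1\leq p\leq q\leq\infty$.
 \item $B^0_{p,1}\subset L_p$, $B^0_{\infty,1}\subset A_\theta$, and $B^{n(1/p-1/q)}_{p,1}\subset L_{q,1}$ for $1\leq p<q<\infty$.
 \item $L_1\subset B^{-1}_{p,1}$ for $p'>n$, and $\cH_\theta^{(t)}\subset B^s_{p,1}$ for $t>s+n/2$.
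\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Corollary~\ref{cor:Bernstein}. The same corollary gives $\|D_ju\|_p\leq C2^{jn/p'}\|u\|_1$ and $\|D_ju\|_\infty\leq C2^{j(n/2-t)}\|u\|_{(t)}$, whence (3). For $p<q$, Chebyshev's inequality gives
\[
 \|D_ju\|_{q,1}\leq C\|D_ju\|_p^{p/q}\|D_ju\|_\infty^{1-p/q}\leq C2^{jn(1/p-1/q)}\|D_ju\|_p.
\]
Part (2) then follows from the triangle inequality.
\end{proof}

The next proof transposes the Schur test of~\cite[Section~10]{HLP2} to Littlewood--Paley blocks. For more general mapping theorems, see~\cite{GJP, XX}.

\begin{proposition}\label{prop:mapping}
Let $\rho\in\stS^m$, $s\in\R$ and $1\leq p\leq\infty$. Then $P_\rho$ maps $B^{s+m}_{p,1}$ to $B^s_{p,1}$, with norm bounded by finitely many semi-norms of $\rho$. If $m=-1$ and $p'>n$, the same is true of $P_\rho:L_1\to L_p$.
\end{proposition}
\begin{proof}
Expand $\rho(\xi)=\sum_l\rho_l(\xi)U^l$, with $\rho_l$ scalar. For every $N\in\N$ we have
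\[
 |\partial^\beta\rho_l(\xi)|\leq\brak{l}^{-2N}\|\Lambda^{2N}\partial^\beta\rho(\xi)\|\leq C_{N\beta}\brak{l}^{-2N}\brak{\xi}^{m-|\beta|}.
\]
By~\eqref{eq:Prho} we have $P_\rho D_ju=\sum_lU^l\rho_l(\delta)D_ju$. Applying~\eqref{eq:multiplier} to $\rho_l$ cut off to the region $\brak{\xi}\simeq2^j$ gives
\[
 \|U^l\rho_l(\delta)D_ju\|_p\leq C\brak{l}^{-2N}2^{jm}\|D_ju\|_p.
\]
The operator $D_i$ annihilates $U^l\rho_l(\delta)D_ju$ unless $\brak{k}\simeq2^j$ and $\brak{k+l}\simeq2^i$ for some $k$. This forces $2^{|i-j|}\leq C\brak{l}$. Taking $2N>n+|s|$ and summing over $l$, we get
\[
 2^{is}\|D_iP_\rho D_ju\|_p\leq C2^{-(2N-n-|s|)|i-j|}2^{j(s+m)}\|D_ju\|_p.
\]
Since $u=\sum D_ju$ in $\cA_\theta'$, summation over $i$ and $j$ proves the first assertion. The second follows from the inclusions $L_1\subset B^{-1}_{p,1}$ and $B^0_{p,1}\subset L_p$.
\end{proof}

\section{A Slicing Inequality}\label{sec:slicing}
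This section contains the main estimate. Throughout it, $2\leq r<\infty$, $p=r'$, and $v\in\Z^n$ is a primitive vector.

Complete $v$ to a basis $v^1,\ldots,v^{n-1},v^n=v$ of $\Z^n$, and use the notation of Section~\ref{subsec:averages}. Write $\kappa'=(\kappa_1,\ldots,\kappa_{n-1})$ and $E'=E_{\{1,\ldots,n-1\}}$, and set $V=U^v$. As $\tau(V^m)=0$ for $m\neq0$, we may identify $C^*(V)$ with $C(\T)$, and then $\tau$ is integration against Haar measure. The map $E'$ sends $A_\theta$ into $C^*(V)$, and $E_{\{n\}}(a)=\tau(a)$ for $a\in C^*(V)$.

Choose $c\in\N$ such that $|\kappa_l(\xi)|\leq c|\xi|$ for all $l$, and set $R_j=c2^{j+1}$. We consider the half-cylinders
\[
 \Sigma_j=\big\{k\in\Z^n;\ |\kappa_l(k)|\leq R_j\ \text{for $l<n$},\ \ \kappa_n(k)\geq-R_j\big\}, \qquad j\geq0.
\]
Each $\Sigma_j$ contains the lattice points with $|k|\leq2^{j+1}$ and is stable under translation by $v$.

\begin{lemma}\label{lem:decomposition}
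Let $\phi_0,\ldots,\phi_J\in\cA_\theta$ satisfy
\[
 \supp\phi_j\subset\{|k|\leq2^{j+1}\}, \qquad \|\phi_j\|_r\leq2^{-jn/r}.
\]
For every $\lambda>0$ there are $\psi_0,\ldots,\psi_J\in\cA_\theta$ such that
\[
 \supp\psi_j\subset\Sigma_j, \qquad \|\psi_j\|_r\leq C\lambda^{-1}2^{-jn/r}, \qquad \Big\|\sum_{j=0}^J(\phi_j-\psi_j)\Big\|_\infty\leq\lambda.
\]
The constant $C$ depends only on $n$, $r$ and the basis of $\Z^n$.
\end{lemma}
\begin{proof}
We first construct the cut-offs. By Lemma~\ref{lem:domination}, for a suitable $C_1$ the element
\[
 w_j=C_1\big[2^{j(n-1)}E'(|\phi_j|^r+|\phi_j^*|^r)\big]^{\frac1r}\in C^*(V)
\]
satisfies $\phi_j^*\phi_j\leq w_j^2$ and $\phi_j\phi_j^*\leq w_j^2$. Since the square root is operator monotone and $E'$ preserves $\tau$, we get
\begin{equation}\label{eq:wj}
 |\phi_j|\leq w_j, \qquad |\phi_j^*|\leq w_j, \qquad \|w_j\|_r\leq C2^{-j/r}.
\end{equation}
After replacing $w_j$ by a slightly larger function on $\T$, we may assume that it is a positive trigonometric polynomial and that~\eqref{eq:wj} still holds.

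Set $W_j=w_j+\cdots+w_J$ and $W_{J+1}=0$. Let $Z_j$ be the analytic polynomial that has real part $W_j$ on $\T$ and is real at the origin. The theorem of M.~Riesz on conjugate functions gives
\[
 \|Z_j\|_r\leq C\|W_j\|_r\leq C2^{-j/r}.
\]
As $\Re Z_j>0$ on the closed unit disk, the function $e_j=\lambda(\lambda+Z_j)^{-1}$ is holomorphic near that disk. It therefore defines an element of $\cA_\theta\cap C^*(V)$ with $\supp e_j\subset\{0,v,2v,\ldots\}$. Moreover,
\begin{equation}\label{eq:ej}
 |e_j|\leq\frac{\lambda}{\lambda+W_j}\leq1, \qquad \|1-e_j\|_r\leq\lambda^{-1}\|Z_j\|_r\leq C\lambda^{-1}2^{-j/r}.
\end{equation}
We define
\[
 \psi_j=\phi_j-e_j\phi_je_j=(1-e_j)\phi_j+e_j\phi_j(1-e_j).
\]
Then $\supp\psi_j\subset\Sigma_j$.

We next bound $\sum e_j\phi_je_j$. In the commutative algebra $C^*(V)$ we have the telescoping estimate
\[
 \sum_{j=0}^Jw_j|e_j|^2\leq\lambda^2\sum_{j=0}^J\frac{W_j-W_{j+1}}{(\lambda+W_j)(\lambda+W_{j+1})}=\lambda^2\Big(\frac1\lambda-\frac1{\lambda+W_0}\Big)\leq\lambda.
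\]
Represent $A_\theta$ faithfully on a Hilbert space, and let $x,y$ be unit vectors. The polar decomposition of $\phi_j$ and~\eqref{eq:wj} give
\[
 |(\phi_je_jx\,|\,e_j^*y)|^2\leq(|\phi_j|e_jx\,|\,e_jx)\,(|\phi_j^*|e_j^*y\,|\,e_j^*y)\leq(w_j|e_j|^2x\,|\,x)\,(w_j|e_j|^2y\,|\,y).
\]
By the Cauchy--Schwarz inequality in $j$, it follows that $\|\sum e_j\phi_je_j\|_\infty\leq\lambda$.

It remains to estimate $\|\psi_j\|_r$.

\begin{claim*}
If $a\in C^*(V)$ and $\phi$ is $\phi_j$ or $\phi_j^*$, then $\|a\phi\|_r\leq C2^{j/r}\|a\|_r\|\phi\|_r$.
\end{claim*}

To see this, set $b=E_{\{n\}}(|\phi^*|^r)$. Lemma~\ref{lem:domination} with $I=\{n\}$ gives $\phi\phi^*\leq C2^{2j/r}b^{2/r}$. Together with~\eqref{eq:ALT}, this yields
\[
 \|a\phi\|_r^r=\|a\phi\phi^*a^*\|_{r/2}^{r/2}\leq C2^j\big\||a|b^{1/r}\big\|_r^r\leq C2^j\tau(|a|^rb).
\]
Since $b$ is invariant under $\beta_t$ for $t\in\T^{\{n\}}$, we have
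\[
 \tau(|a|^rb)=\tau\big[E_{\{n\}}(|a|^r)b\big]=\tau(|a|^r)\tau(b)=\|a\|_r^r\|\phi\|_r^r.
\]
The claim follows. Using it with~\eqref{eq:ej}, we conclude that
\[
 \|\psi_j\|_r\leq\|(1-e_j)\phi_j\|_r+\|(1-e_j)^*\phi_j^*\|_r\leq C\lambda^{-1}\|\phi_j\|_r\leq C\lambda^{-1}2^{-jn/r}.\qedhere
\]
\end{proof}

For $f\in\cA_\theta$ we introduce the semi-norms
\[
 N_j(f)=\inf\big\{\|g\|_p;\ g\in\cA_\theta,\ g_k=f_k\ \text{for all $k\in\Sigma_j$}\big\}, \qquad [f]_v=\sum_{j\geq0}2^{-jn/r}N_j(f).
\]
Since $N_j(f)\leq\|f\|_p$, we have
\begin{equation}\label{eq:trivial}
 [f]_v\leq C\|f\|_p.
\end{equation}

\begin{proposition}[Slicing inequality]\label{prop:slicing}
For all $f\in\cA_\theta$ and $\lambda>0$, we have
\[
 \|f\|_{B^{-n/r}_{p,1}}\leq C\big(\lambda\|f\|_1+\lambda^{-1}[f]_v\big),
\]
where $C$ is independent of $f$, $\lambda$ and $\theta$.
\end{proposition}
\begin{proof}
Choose $\eta_j\in L_r$ with $\|\eta_j\|_r\leq1$ and $\tau[(D_jf)\eta_j^*]=\|D_jf\|_p$. Let $C_0$ bound the norms of the $D_j$ on $L_r$, and set $\phi_j=C_0^{-1}2^{-jn/r}D_j\eta_j$. Given $J$, let $\psi_0,\ldots,\psi_J$ be as in Lemma~\ref{lem:decomposition}. The symbol of $D_j$ is real, and so
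\[
 C_0^{-1}\sum_{j\leq J}2^{-jn/r}\|D_jf\|_p=\sum_{j\leq J}\tau(f\phi_j^*)\leq\lambda\|f\|_1+\sum_{j\leq J}|\tau(f\psi_j^*)|.
\]
The number $\tau(f\psi_j^*)$ depends only on the $f_k$ with $k\in\Sigma_j$. Therefore
\[
 |\tau(f\psi_j^*)|\leq N_j(f)\|\psi_j\|_r\leq C\lambda^{-1}2^{-jn/r}N_j(f).
\]
Letting $J\to\infty$ gives the inequality.
\end{proof}

The symbolic calculus provides elements for which $[f]_v$ is under control.

\begin{proposition}\label{prop:ray}
Assume that $r>n$. Let $Q\in\Psi^0(\cA_\theta)$ have a principal symbol $\rho_0$ such that $\rho_0(v)=0$. Then
\[
 [Qu]_v\leq C\|u\|_{B^{-n/r}_{p,1}}\qquad\text{for all $u\in\cA_\theta$}.
\]
If $Q$ has constant coefficients, then $C$ is independent of $\theta$.
\end{proposition}
\begin{proof}
Let $\omega_\pm$ be smooth scalar functions on $\R^n\setminus0$, homogeneous of degree $0$, supported in $\{\pm\kappa_n>0\}$, and equal to $1$ near $\pm v$. We regard $\rho_0$ as a function of $(\kappa',\kappa_n)$. It vanishes when $\kappa'=0$ and $\kappa_n>0$. For $1\leq l<n$ set
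\[
 \sigma_l=\omega_+\int_0^1(\partial_{\kappa_l}\rho_0)(t\kappa',\kappa_n)dt+(1-\omega_+-\omega_-)\frac{\kappa_l}{|\kappa'|^2}\rho_0.
\]
Each $\sigma_l$ is smooth on $\R^n\setminus0$ and homogeneous of degree $-1$, and $\rho_0=\sum_{l<n}\kappa_l\sigma_l+\omega_-\rho_0$. Let $Q_l\in\Psi^{-1}(\cA_\theta)$ have principal symbol $\sigma_l$. By Proposition~\ref{prop:calculus} there is $Q_0\in\Psi^{-1}(\cA_\theta)$ such that
\[
 Q=T+\omega_-(\delta)Q, \qquad\text{where } T=Q_0+\sum_{1\leq l<n}\kappa_l(\delta)Q_l.
\]

Fix $j_0\geq0$ so that $|k|\leq2^{j+j_0}$ whenever $|\kappa_l(k)|\leq R_j$ for all $l$. If $k\in\Sigma_j$ and $|k|>2^{j+j_0}$, then $\kappa_n(k)>0$. Hence $Qu$ and $Tu$ have the same Fourier coefficient at every such $k$.

Let $\gamma\in C_c^\infty(\R^{n-1})$ be equal to $1$ on $[-1,1]^{n-1}$, and set $\Gamma_j=\gamma(R_j^{-1}\kappa'(\delta))$. Writing $\gamma(\eta)$ and $\eta_l\gamma(\eta)$ as Fourier integrals expresses $\Gamma_j$ and $R_j^{-1}\kappa_l(\delta)\Gamma_j$, $l<n$, as integrals of the isometries $\beta_t$. Thus these operators are bounded on $L_p$ uniformly in $j$. The element
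\[
 g=S_{j+j_0}Qu+\Gamma_j(1-S_{j+j_0})Tu\in\cA_\theta
\]
has the same Fourier coefficients as $Qu$ on $\Sigma_j$. It follows that
\[
 N_j(Qu)\leq\sum_{i\leq j+j_0}\|D_iQu\|_p+C2^j\sum_{i>j+j_0}\sum_{l=0}^{n-1}\|D_iQ_lu\|_p.
\]
We multiply by $2^{-jn/r}$ and sum over $j$. As $0<n/r<1$, we have
\[
 \sum_{j\geq i-j_0}2^{-jn/r}\leq C2^{-in/r}, \qquad \sum_{j<i}2^{j(1-n/r)}\leq C2^{i(1-n/r)}.
\]
Consequently,
\[
 [Qu]_v\leq C\|Qu\|_{B^{-n/r}_{p,1}}+C\sum_{l=0}^{n-1}\|Q_lu\|_{B^{1-n/r}_{p,1}}.
\]
By Proposition~\ref{prop:mapping} the right-hand side is at most $C\|u\|_{B^{-n/r}_{p,1}}$. If $Q$ has constant coefficients, then the $Q_l$ can be chosen with scalar symbols that do not depend on $\theta$.
\end{proof}

\section{Cocanceling Operators}\label{sec:cocanceling}
We now combine finitely many directions to prove~\eqref{eq:intro.BB}.

\begin{definition}
An $N'\times N$ matrix $L$ with entries in $\Psi^1(\cA_\theta)$ is \emph{cocanceling} if its principal symbol $\ell(\xi)$ is such that
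\[
 \int_{|\xi|=1}\ell(\xi)^*\ell(\xi)d\xi\quad\text{is invertible in $M_N(A_\theta)$}.
\]
\end{definition}

\begin{remark}
For constant coefficients this means that $\bigcap_{\xi\neq0}\ker\ell(\xi)=\{0\}$, which is the condition of~\cite{VS13}. An operator of order $q$ is brought to order $1$ by composing it with $\Lambda^{1-q}$.
\end{remark}

\begin{example}\label{ex:curl}
The curl $(LF)_{ij}=\delta_iF_j-\delta_jF_i$, $i<j$, is cocanceling. Indeed, $\ker\ell(\xi)=\C\xi$ and $n\geq2$.
\end{example}

\begin{example}\label{ex:div}
Let $h=(h_{ij})$ be invertible in $M_n(\cA_\theta)$ and let $a_j\in\cA_\theta$. Then $LF=\sum h_{ij}\delta_iF_j+\sum a_jF_j$ is cocanceling, since $\int\ell^*\ell\,d\xi$ is a positive multiple of $h^*h$. The divergence is the case $h=1$, $a_j=0$.
\end{example}

\begin{theorem}\label{thm:cocanceling}
Let $L$ be cocanceling and $1<p\leq\infty$. If $F\in L_1^N$ and $LF\in L_1^{N'}$, then the entries of $F$ are in $B^{-n/p'}_{p,1}$, and
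\[
 \|F\|_{B^{-n/p'}_{p,1}}\leq C\big(\|F\|_1+\|LF\|_1\big).
\]
If $L$ has constant coefficients, then $C$ is independent of $\theta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:embeddings}(1) we may assume that $r=p'$ satisfies $n<r<\infty$. Write $B=B^{-n/r}_{p,1}$. The operator $L_0=\Lambda^{-1}L$ has order $0$ and principal symbol $\ell_0(\xi)=|\xi|^{-1}\ell(\xi)$. We first show that
\begin{equation}\label{eq:apriori}
 \|F\|_B\leq C\big(\|F\|_1+\|L_0F\|_p\big)\qquad\text{for all $F\in\cA_\theta^N$}.
\end{equation}

Rational directions are dense in the sphere, and so $\int\ell_0^*\ell_0\,d\xi$ is a norm limit of Riemann sums taken at such directions. Hence there are primitive vectors $v_1,\ldots,v_K\in\Z^n$ for which $b=\sum_a\ell_0(v_a)^*\ell_0(v_a)$ is invertible. Its inverse lies in $M_N(\cA_\theta)$, and
\[
 F=\sum_{a=1}^Kb^{-1}\ell_0(v_a)^*\big(\ell_0(v_a)F\big).
\]
Left multiplication by an element of $\cA_\theta$ is a \psido\ of order $0$. Thus Proposition~\ref{prop:mapping} gives
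\begin{equation}\label{eq:directions}
 \|F\|_B\leq C\sum_{a=1}^K\|\ell_0(v_a)F\|_B.
\end{equation}

Let $v$ be one of the $v_a$, and write $\ell_0(v)F=(\ell_0(v)-L_0)F+L_0F$. The entries of $\ell_0(v)-L_0$ are in $\Psi^0(\cA_\theta)$, and their principal symbols vanish at $v$. By Proposition~\ref{prop:ray} and~\eqref{eq:trivial}, every entry $f$ of $\ell_0(v)F$ satisfies
\[
 [f]_v\leq C\big(\|F\|_B+\|L_0F\|_p\big), \qquad \|f\|_1\leq C\|F\|_1.
\]
Proposition~\ref{prop:slicing} and~\eqref{eq:directions} then yield, for all $\lambda>0$,
\[
 \|F\|_B\leq C\lambda\|F\|_1+C\lambda^{-1}\big(\|F\|_B+\|L_0F\|_p\big).
\]
Here $C$ is independent of $\lambda$, and $\|F\|_B$ is finite because $F$ is smooth. Taking $\lambda=2C$ proves~\eqref{eq:apriori}.

Now let $F$ and $LF$ be in $L_1$. By Proposition~\ref{prop:mapping} we have $\|L_0F\|_p\leq C\|LF\|_1$. The symbols $\chi(2^{-J}\xi)$, $J\geq0$, are scalar and form a bounded subset of $\stS^0$. By Proposition~\ref{prop:calculus}(2), the entries of the commutators $[L_0,S_J]$ then have symbols in a bounded subset of $\stS^{-1}$. Using Proposition~\ref{prop:mapping} again, we get
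\[
 \|L_0S_JF\|_p\leq\|S_JL_0F\|_p+\|[L_0,S_J]F\|_p\leq C\big(\|LF\|_1+\|F\|_1\big),
\]
uniformly in $J$. We apply~\eqref{eq:apriori} to $S_JF$. Since $D_jS_JF=D_jF$ for $j<J$, the desired estimate follows as $J\to\infty$.

If $L$ has constant coefficients, then the vectors $v_a$ and the complex matrices $b$ and $\ell_0(v_a)$ do not depend on $\theta$, and the commutators vanish. All the constants above are then independent of $\theta$.
\end{proof}

\begin{remark}
For $\theta=0$, Bourgain--Brezis~\cite{BB07} also prove stronger estimates in which $LF$ is measured in a Sobolev norm of negative order. We do not obtain these.
\end{remark}

\section{Endpoint Sobolev Inequalities}\label{sec:Sobolev}
We apply Theorem~\ref{thm:cocanceling} to gradients. For $m\in\N$, let $W^m_1$ be the space of $u\in L_1$ such that $\delta^\beta u\in L_1$ for $|\beta|\leq m$, and set $\|\nabla^mu\|_1=\sum_{|\beta|=m}\|\delta^\beta u\|_1$.

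\begin{theorem}\label{thm:Sobolev}
Let $n\geq2$, $m\geq1$ and $1<p\leq\infty$. There is $C=C(n,m,p)$ such that, for every $\theta$ and all $u\in W^m_1$,
\begin{equation}\label{eq:Sobolev-Besov}
 \|u-\tau(u)\|_{B^{m-n/p'}_{p,1}}\leq C\|\nabla^mu\|_1.
\end{equation}
If $m<n$, then we also have
\begin{equation}\label{eq:Sobolev-Lorentz}
 \|u-\tau(u)\|_{\frac n{n-m},1}\leq C(n,m)\|\nabla^mu\|_1.
\end{equation}
In particular, $W^1_1\subset L_{n/(n-1)}$ and $W^n_1\subset A_\theta$.
\end{theorem}
\begin{proof}
For each $j$, the column $F=(\delta_i\delta_j^{m-1}u)_{1\leq i\leq n}$ is in $L_1^n$ and has zero curl. Example~\ref{ex:curl} and Theorem~\ref{thm:cocanceling} give
\[
 \|\delta_j^mu\|_{B^{-n/p'}_{p,1}}\leq C\|\nabla^mu\|_1.
\]
The functions $\rho_j(\xi)=\xi_j^m/(\xi_1^{2m}+\cdots+\xi_n^{2m})$ are homogeneous of degree $-m$, and
\[
 u-\tau(u)=\sum_{j=1}^n\rho_j(\delta)\delta_j^mu.
\]
Thus~\eqref{eq:Sobolev-Besov} follows from Proposition~\ref{prop:mapping}. If $m<n$, set $q=n/(n-m)$ and choose $1<p<q$. Then $m-n/p'=n(1/p-1/q)$, and Lemma~\ref{lem:embeddings}(2) gives~\eqref{eq:Sobolev-Lorentz}. The inclusion $W_1^n\subset A_\theta$ is the case $m=n$, $p=\infty$.
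\end{proof}

By duality the divergence equation has bounded solutions for data in weak $L_n$ (compare~\cite{BB03}).

\begin{corollary}
Let $f\in L_1$ satisfy $\tau(f)=0$ and $\mu_t(f)\leq t^{-1/n}$ for all $t>0$. Then $f=\sum\delta_jY_j$ for some $Y_1,\ldots,Y_n\in L_\infty$ with $\|Y_j\|_\infty\leq C(n)$.
\end{corollary}
\begin{proof}
For $u\in\cA_\theta$, the singular value inequality of~\cite{FK} and~\eqref{eq:Sobolev-Lorentz} give
\[
 |\tau(fu)|\leq\int_0^1t^{-1/n}\mu_t(u-\tau(u))dt\leq C(n)\|\nabla u\|_1.
\]
By the Hahn--Banach theorem, the functional $(\delta_1u,\ldots,\delta_nu)\mapsto-\tau(fu)$ extends to $L_1^n$ with the same bound. The extension is given by elements $Y_j\in L_\infty$, and integration by parts shows that $\sum\delta_jY_j=f$.
\end{proof}

\section{Ellipticity and $L_1$ Regularity}\label{sec:elliptic}
In this last section, a parametrix converts Theorem~\ref{thm:cocanceling} into a regularity theorem.

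\subsection{Canceling systems}
Let $P$ be an $N\times M$ matrix with entries in $\Psi^q(\cA_\theta)$, $q\in\C$, and principal symbol $\sigma(\xi)$. We call $P$ \emph{elliptic} if $\sigma(\xi)^*\sigma(\xi)$ is invertible for all $\xi\neq0$. In this case we set
\[
 \sigma^+(\xi)=\big(\sigma(\xi)^*\sigma(\xi)\big)^{-1}\sigma(\xi)^*, \qquad \pi(\xi)=1-\sigma(\xi)\sigma^+(\xi).
\]
These maps are smooth on $\R^n\setminus0$ and homogeneous of degrees $-q$ and $0$. The matrix $\pi(\xi)$ is the orthogonal projection onto the complement of the range of $\sigma(\xi)$.

\begin{definition}
An elliptic system $P$ is \emph{canceling} if $\int_{|\xi|=1}\pi(\xi)d\xi$ is invertible in $M_N(A_\theta)$.
\end{definition}

\begin{remark}
For constant coefficients this means that the ranges of the $\sigma(\xi)$ have trivial intersection, as in~\cite{VS13}. The condition is stable under small perturbations of the principal symbol in the $C^*$-norm. It therefore holds for all sufficiently small noncommutative perturbations of the classical canceling operators.
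\end{remark}

\begin{theorem}\label{thm:elliptic}
Let $P$ be elliptic and canceling. Set $m=\Re q$, and let $1<p\leq\infty$.
\begin{enumerate}
 \item If $u\in(\cA_\theta')^M$ and $Pu\in L_1^N$, then the entries of $u$ are in $B^{m-n/p'}_{p,1}$. In particular, the entries of $\Lambda^{m-a}u$ are in $L_{n/(n-a),1}$ for $0<a<n$.
 \item For every $s\in\R$ there is $C>0$ such that, for all such $u$,
 \begin{equation}\label{eq:elliptic}
  \|u\|_{B^{m-n/p'}_{p,1}}\leq C\big(\|Pu\|_1+\|u\|_{(s)}\big).
 \end{equation}
 If $P$ has constant coefficients, then $C$ is independent of $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every element of $\cA_\theta'$ lies in some $\cH_\theta^{(s)}$. It is therefore enough to prove~\eqref{eq:elliptic} when its right-hand side is finite. The Lorentz statement then follows from Proposition~\ref{prop:mapping} and Lemma~\ref{lem:embeddings}(2).

Let $Q_0$ have order $-q$ and principal symbol $\sigma^+$. Then $R=1-Q_0P$ has order $-1$. Fix an integer $K\geq1$ with $K+s>m+n$ and $K+s\geq m+1$, and set $Q=(1+R+\cdots+R^{K-1})Q_0$. The operator $Q$ has order $-q$ and principal symbol $\sigma^+$, and $QP=1-R^K$.

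The operator $L=\Lambda(1-PQ)$ has order $1$ and principal symbol $|\xi|\pi(\xi)$. As $\pi^*\pi=\pi$, it is cocanceling. For $F=Pu$ we have $LF=\Lambda PR^Ku$, and so Proposition~\ref{prop:calculus}(1) gives
\[
 \|LF\|_1\leq\|LF\|_2\leq C\|u\|_{(s)}.
\]
By Theorem~\ref{thm:cocanceling},
\[
 \|F\|_{B^{-n/p'}_{p,1}}\leq C\big(\|Pu\|_1+\|u\|_{(s)}\big).
\]
Finally, $u=QF+R^Ku$. Proposition~\ref{prop:mapping} bounds $QF$ in $B^{m-n/p'}_{p,1}$. The term $R^Ku$ is bounded in $\cH_\theta^{(s+K)}$ by $C\|u\|_{(s)}$, and this space embeds in $B^{m-n/p'}_{p,1}$ by Lemma~\ref{lem:embeddings}(3). If $P$ has constant coefficients, then $Q_0$ can be chosen so that all these operators have constant coefficients independent of $\theta$.
\end{proof}

\begin{example}
Let $\Delta_g$ be the Laplace--Beltrami operator of a Riemannian metric on $\cA_\theta$~\cite{HaP}. Suppose that
\[
 \Delta_gu_j=F_j\in L_1\quad(1\leq j\leq n), \qquad \sum_j\delta_jF_j\in L_1.
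\]
By~\cite[Section~11]{HLP2}, $\Delta_g$ has a parametrix $Q\in\Psi^{-2}(\cA_\theta)$, and $u_j=QF_j$ modulo $\cA_\theta$. Example~\ref{ex:div} and Theorem~\ref{thm:cocanceling} show that $F_j\in B^{-n/p'}_{p,1}$ for all $p>1$. Hence $\delta_lu_j\in L_{n/(n-1),1}$ for all $j$ and $l$. This is the curved noncommutative form of the estimate of~\cite{BB04}, with the Lorentz refinement of~\cite{HS, St}.
\end{example}

\subsection{Necessity of cancellation}
For constant coefficients and generic $\theta$, the hypothesis of Theorem~\ref{thm:elliptic} cannot be dropped. We make no claim about the remaining values of $\theta$.

\begin{proposition}\label{prop:necessity}
Let $P=\sigma(\delta)$ be elliptic with constant coefficients, where $\sigma$ is homogeneous of degree $m\in\R$. Let $1<p<\infty$ and $s<m-n/2$. If $P$ is not canceling, then the estimate~\eqref{eq:elliptic} fails for all $\theta$ in a dense $G_\delta$ set containing the rational matrices.
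\end{proposition}
\begin{proof}
There is a vector $a\in\C^N\setminus0$ such that $\pi(\xi)a=0$ for all $\xi\neq0$. Suppose first that the entries of $\theta$ lie in $d^{-1}\Z$. The unitaries $U_1^d,\ldots,U_n^d$ then commute. They generate a copy of $C(\T^n)$, on which $\tau$ is Haar measure. Set
\[
 f_J=\sum_{k\neq0}\chi(2^{-J}dk)U^{dk}, \qquad u_J=\sigma^+(\delta)(af_J).
\]
Then $Pu_J=af_J$. The norms $\|f_J\|_1$ are bounded by Poisson summation, and the norms $\|u_J\|_{(s)}$ are bounded because $s<m-n/2$.

Evaluating at the identity of $\T^n$ shows that $\|D_jf_J\|_\infty\geq c2^{jn}$ for $j_1\leq j<J$, where $c>0$ and $j_1$ do not depend on $J$. By Corollary~\ref{cor:Bernstein} we then have $\|D_jf_J\|_p\geq c'2^{jn/p'}$. Hence the norm of $Pu_J$ in $B^{-n/p'}_{p,1}$ tends to infinity. By Proposition~\ref{prop:mapping}, so does the norm of $u_J$ in $B^{m-n/p'}_{p,1}$. Thus~\eqref{eq:elliptic} fails for rational $\theta$.

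Now fix finitely many coefficients $u_k$ and let $\theta$ vary. The moments $\tau[(u^*u)^l]$ are continuous in $\theta$, and $\|u\|_\infty\leq\sum|u_k|$. By polynomial approximation, $\|u\|_t$ is continuous in $\theta$ for $1\leq t<\infty$. It follows that, for each $C\in\N$, the set of $\theta$ for which some finite Fourier series violates~\eqref{eq:elliptic} with the constant $C$ is open. This set contains the rational matrices. The intersection over all $C$ is the required $G_\delta$ set.
\end{proof}

\end{document}
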